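\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}

\begin{document}

\title[Hypercontractivity by H\"older's inequality]{Hypercontractivity
in nonautonomous Ornstein-Uhlenbeck equations by H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47D07, 35B65, 35B40}
\keywords{Ornstein-Uhlenbeck evolution operators, hypercontractivity,
power method, asymptotic behavior}

\begin{abstract}
We give an elementary proof of the hypercontractivity theorem of
Geissert and Lunardi for nonautonomous Ornstein-Uhlenbeck evolution
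operators. It consists in iterating H\"older's inequality, and it
proves Nelson's Gaussian inequality along the way. We also recover the
optimal exponent and the exact rate of decay, with or without
periodicity of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the backward Cauchy problem
\begin{equation}\label{cauchy}
\left\{\begin{array}{l}
u_s+\frac12{\rm Tr}\big(B(s)B^*(s)D_x^2u\big)
+\langle A(s)x+f(s),D_xu\rangle=0,\quad s<t,\ x\in\R^n,\\[2mm]
u(t,\cdot)=\varphi,
\end{array}\right.
\end{equation}
under the hypotheses of Geissert and Lunardi \cite{GL09}. The
coefficients $A,B:\R\to\cL(\R^n)$ and $f:\R\to\R^n$ are bounded and
continuous, and $|B(t)x|\geq\mu_0|x|$ for all $t,x$ and some $\mu_0>0$.
The evolution operator $U(t,s)$ of the system $\xi'=A(t)\xi$ has
negative growth bound $\omega_0(U)$. Thus for every
$\omega\in(\omega_0(U),0)$ there is $M(\omega)$ such that
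\begin{equation}\label{decayU}
\|U(t,s)\|\leq M(\omega)e^{\omega(t-s)},\quad s\leq t.
\end{equation}

Let $\NN_{m,Q}$ denote the Gaussian measure with mean $m$ and
covariance $Q$. For $-\infty\leq s\leq t$ put
$$
g(t,s)=\int_s^tU(t,r)f(r)\dd r,\qquad
Q(t,s)=\int_s^tU(t,r)B(r)B^*(r)U^*(t,r)\dd r .
$$
Problem \eqref{cauchy} is solved by $u(s,\cdot)=P_{s,t}\varphi$, where
\begin{equation}\label{Pst}
P_{s,t}\varphi(x)=\int_{\R^n}\varphi\big(U(t,s)x+g(t,s)+z\big)\,
\NN_{0,Q(t,s)}({\rm d}z).
\end{equation}
The role of the invariant measure is taken by the family
$$
\nu_t=\NN_{g_t,Q_t},\qquad g_t:=g(t,-\infty),\quad Q_t:=Q(t,-\infty),
$$
and the matrices $Q_t$ are positive definite by ellipticity.

The hypercontractivity theorem \cite[Theorem 3.3]{GL09} states that
for $1<q<\infty$ and $s<t$
\begin{equation}\label{hyper}
\|P_{s,t}\varphi\|_{L^{p(s,t)}(\R^n,\nu_s)}\leq
\|\varphi\|_{L^q(\R^n,\nu_t)},\quad\varphi\in L^q(\R^n,\nu_t),
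\end{equation}
where
\begin{equation}\label{pst}
p(s,t)=1+(q-1)\exp\Big(\int_s^t\kappa(r)\dd r\Big),\qquad
\kappa(r):=\|Q_r^{1/2}B^*(r)^{-1}\|^{-2}.
\end{equation}
(There $p(\cdot,t)$ is introduced as the solution of
$p'=-\kappa\,(p-1)$, $p(t)=q$.) Our purpose is to give a short,
self-contained proof of \eqref{hyper}.

The original proof follows Gross \cite{Gro75}. It starts from the
Gaussian logarithmic Sobolev inequality and differentiates the left
hand side of \eqref{hyper} in $s$, while the function, the exponent and
the measure all vary. This method was extended to nonlinear drifts in
\cite{ALL13} and to infinite dimensions in \cite{BDF23}. A second route
is due to Chojnowska-Michalik and Goldys \cite{CMG96} in the autonomous
case and to Addona and De Fazio \cite{ADF25} in the nonautonomous one.
It identifies $P_{s,t}$ with a second quantization operator, and shows
that the best exponent is $1+(q-1)\rho(s,t)^{-2}$, where
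\begin{equation}\label{rho}
\rho(s,t):=\|Q_t^{-1/2}U(t,s)Q_s^{1/2}\|.
\end{equation}
On this route the difficulty lies in Nelson's inequality \cite{Nel73}.
Its familiar proofs use the logarithmic Sobolev inequality
\cite{Gro75}, a two-point inequality with tensorization and the central
limit theorem \cite{Bec75}, It\^o calculus \cite{Nev76}, or
supersolutions of a diffusion equation \cite{ABB+20}.

We keep the change of variables that underlies the second route, and we
prove the Gaussian inequality without any of these tools. Two
applications of H\"older's inequality replace a positive function
$\varphi$ by another one, for which the ratio between the two sides of
the inequality is at least as large. At the same time the Lipschitz
constant of $\log\varphi$ is multiplied by at most
$$
\theta=\rho(s,t)^2\,\frac{p-1}{q-1}.
$$
If $\theta<1$, repetition leads to the constant functions, for which
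the ratio is $1$. No function of $x$ is differentiated, and no
extremizer has to be shown to exist. The only derivative in the proof
of \eqref{hyper} is that of a scalar function, in the comparison of
$\rho$ with $\kappa$.

Both ingredients have earlier sources. The iteration is Boyd's power
method for $\ell^p$ norms of matrices \cite{Boy74}. Gautier, Hein and
Tudisco \cite{GHT20} showed that for positive matrices it contracts
Hilbert's projective metric even for some $p>q$, and deduced bounds on
logarithmic Sobolev constants of finite Markov chains. Their gain comes
from the finiteness of the projective diameter, which fails for our
kernels. The use of the Lipschitz constant of $\log\varphi$ comes from
Caputo, M\"unch and Salez \cite{CMS24}, who build on earlier work of
M\"unch, and from Caputo and Salez \cite{CS24}. These authors show that
a nonlinear map attached to an entropy inequality contracts this
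constant. They obtain entropy contraction and, in \cite{CS24}, the
logarithmic Sobolev inequality for convex potentials. Our contribution
is to run the power method in this seminorm, which gives Nelson's sharp
exponent directly. We have not found this argument in the literature.

In the last section we deduce the decay estimates
\cite[Proposition 2.4, Theorem 2.17]{GL09} for $P_{s,t}$, which were
proved there by spectral theory and evolution semigroups. We also
recover the optimal rate for nonperiodic data, left open in \cite{GL09}
and settled in \cite{ALL13}; see also \cite{ADF25}. The description in
\cite{GL09} of the spectra of the generators is not needed, and we do
not revisit it.

\section{Hypercontractivity}

In this section we first treat operators acting on the standard
Gaussian measure $\gamma=\NN_{0,I}$, and then we transfer the result to
$P_{s,t}$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n,\gamma)$
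and $p'=p/(p-1)$.

\subsection{Gaussian kernels.}
For a real $n\times n$ matrix $K$ with $\|K\|\leq1$ we set
$$
T_K\varphi(x)=\int_{\R^n}\varphi(Kx+z)\,\NN_{0,I-KK^*}({\rm d}z).
$$
For nonnegative Borel functions $\varphi$, $\psi$ we have
\begin{equation}\label{dual}
\int_{\R^n}\psi\,T_K\varphi\dd\gamma=\int_{\R^n}\varphi\,T_{K^*}\psi\dd\gamma ,
\end{equation}
because both sides equal ${\mathbb E}[\psi(X)\varphi(Y)]$, where $(X,Y)$
is a centered Gaussian vector with covariance
$\left(\begin{smallmatrix}I&K^*\\K&I\end{smallmatrix}\right)$. The
choice $\psi=1$ shows that $T_K$ preserves integrals. By Jensen's
inequality, it is then a contraction in every $L^p(\R^n,\gamma)$,
$p\geq1$.

For $L\geq0$ let $\cF_L$ be the set of the functions
$\varphi:\R^n\to(0,\infty)$ such that
$$
\varphi(x)\leq e^{L|x-y|}\varphi(y),\quad x,y\in\R^n.
$$
They satisfy $e^{-L|x|}\leq\varphi(x)/\varphi(0)\leq e^{L|x|}$, so that
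all the norms in the next lemma are finite and positive.

\begin{lemma}\label{step}
Let $\|K\|\leq1$, $p,q\in(1,\infty)$ and $\varphi\in\cF_L$. Then
$\psi:=(T_K\varphi)^{p-1}$ belongs to $\cF_{(p-1)\|K\|L}$, and
$$
\frac{\|T_K\varphi\|_p}{\|\varphi\|_q}\leq
\frac{\|T_{K^*}\psi\|_{q'}}{\|\psi\|_{p'}} .
$$
\end{lemma}

\begin{proof}
For the first claim, integrate
$\varphi(Kx+z)\leq e^{\|K\|L|x-y|}\varphi(Ky+z)$ in $z$ and raise to the
power $p-1$. Since $\|\psi\|_{p'}=\|T_K\varphi\|_p^{p-1}$, formula
\eqref{dual} and H\"older's inequality give
\[
\|T_K\varphi\|_p\|\psi\|_{p'}=\int_{\R^n}\psi\,T_K\varphi\dd\gamma
=\int_{\R^n}\varphi\,T_{K^*}\psi\dd\gamma
\leq\|\varphi\|_q\|T_{K^*}\psi\|_{q'}.\qedhere
\]
\end{proof}

Iterating the lemma, we obtain Nelson's inequality.

\begin{proposition}\label{nelson}
Let $\|K\|\leq1$ and $p,q\in(1,\infty)$, and assume that
$\theta:=\|K\|^2(p-1)/(q-1)\leq1$. Then
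$\|T_K\varphi\|_p\leq\|\varphi\|_q$ for every
$\varphi\in L^q(\R^n,\gamma)$.
\end{proposition}

\begin{proof}
Set $R(\varphi)=\|T_K\varphi\|_p/\|\varphi\|_q$, and let
$\varphi\in\cF_L$. We apply Lemma \ref{step} to $(K,p,q,\varphi)$, and
then to $(K^*,q',p',\psi)$. As $q'-1=1/(q-1)$, we get a function
$\varphi_1\in\cF_{\theta L}$ with $R(\varphi)\leq R(\varphi_1)$. After
$k$ repetitions we have $\varphi_k\in\cF_{\theta^kL}$ with
$$
R(\varphi)\leq R(\varphi_k)\leq\frac{\|\varphi_k\|_p}{\|\varphi_k\|_q}
\leq\frac{\big\|e^{\theta^kL|\cdot|}\big\|_p}
{\big\|e^{-\theta^kL|\cdot|}\big\|_q}.
$$
If $\theta<1$, the right hand side tends to $1$ by dominated
convergence, so that $R(\varphi)\leq1$. If $\theta=1$, we use this with
$\tilde p\in(1,p)$ in place of $p$ and let $\tilde p\uparrow p$.

Now let $\varphi\in L^q(\R^n,\gamma)$, and take
$h_j\in C_c^\infty(\R^n)$ converging to $\varphi$ in
$L^q(\R^n,\gamma)$. Each function $|h_j|+1/j$ lies in some $\cF_L$, and
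these functions converge to $|\varphi|$ in $L^q(\R^n,\gamma)$. Along a
subsequence their images under $T_K$ converge a.e. to
$T_K|\varphi|\geq|T_K\varphi|$. Fatou's lemma ends the proof.
\end{proof}

\subsection{The evolution operator.}
Fix $s\leq t$, and set $K=Q_t^{-1/2}U(t,s)Q_s^{1/2}$, so that
$\|K\|=\rho(s,t)>0$. Splitting at $s$ the integrals that define $g_t$
and $Q_t$, we find
$$
g_t=U(t,s)g_s+g(t,s),\qquad Q_t=U(t,s)Q_sU^*(t,s)+Q(t,s).
$$
The second identity means that $I-KK^*=Q_t^{-1/2}Q(t,s)Q_t^{-1/2}$; in
particular $\|K\|\leq1$. The formula
$J_t\varphi(x)=\varphi(g_t+Q_t^{1/2}x)$ defines an isometry of
$L^p(\R^n,\nu_t)$ onto $L^p(\R^n,\gamma)$ for every $p$. Inserting the
two identities in \eqref{Pst} we obtain
\begin{equation}\label{conj}
J_sP_{s,t}=T_KJ_t .
\end{equation}
It remains to estimate $\|K\|$.

\begin{lemma}\label{gronwall}
For $s\leq t$ we have
$\rho(s,t)^2\leq\exp\big(-\int_s^t\kappa(r)\dd r\big)$.
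\end{lemma}

\begin{proof}
Given $\eta\in\R^n$, put $z(r)=U^*(t,r)Q_t^{-1/2}\eta$ and
$$
h(r)=|Q_r^{1/2}z(r)|^2=\int_{-\infty}^r|B^*(\sigma)z(\sigma)|^2\dd\sigma,
\quad r\leq t.
$$
By the definition of $\kappa$, we have
$h'(r)=|B^*(r)z(r)|^2\geq\kappa(r)h(r)$. Hence
$h(s)\leq h(t)\exp(-\int_s^t\kappa(r)\dd r)$. The claim follows, since
$h(s)=|K^*\eta|^2$ and $h(t)=|\eta|^2$.
\end{proof}

\begin{theorem}\label{main}
Let $s\leq t$ and $p,q\in(1,\infty)$. If
\begin{equation}\label{cond}
(p-1)\rho(s,t)^2\leq q-1,
\end{equation}
then $P_{s,t}$ is a contraction from $L^q(\R^n,\nu_t)$ to
$L^p(\R^n,\nu_s)$. In particular, \eqref{hyper} holds with the exponent
\eqref{pst}. If \eqref{cond} fails, $P_{s,t}$ is not bounded between
these spaces.
\end{theorem}

\begin{proof}
The first statement follows from \eqref{conj} and Proposition
\ref{nelson}. The exponent \eqref{pst} satisfies \eqref{cond} by Lemma
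\ref{gronwall}.

For the last statement, consider
$e_\xi(x)=\exp(\langle\xi,x\rangle-|\xi|^2/2)$ with $\xi\in\R^n$. We
have $T_Ke_\xi=e_{K^*\xi}$ and $\|e_\xi\|_q=\exp((q-1)|\xi|^2/2)$,
whence
$$
2\log\frac{\|T_Ke_\xi\|_p}{\|e_\xi\|_q}=(p-1)|K^*\xi|^2-(q-1)|\xi|^2 .
$$
This is unbounded from above when \eqref{cond} fails.
\end{proof}

\begin{remark}\label{constant}
Let $C=\sup_t\|B(t)\|$ and $\omega\in(\omega_0(U),0)$. By
\eqref{decayU},
\begin{equation}\label{upper}
\|Q_r\|\leq\frac{C^2M(\omega)^2}{2|\omega|},\quad r\in\R .
\end{equation}
Since $\|B^*(r)^{-1}\|\leq1/\mu_0$, it follows that
$\kappa(r)\geq-2c_0$, where
$$
c_0:=\inf\Big\{\frac{\omega\mu_0^2}{M(\omega)^2C^2}:\
\omega\in(\omega_0(U),0)\Big\}<0
$$
is the constant of \cite{GL09}. Therefore
$p(s,t)\geq1+(q-1)e^{2c_0(s-t)}$, as in \cite[Remark 3.4]{GL09}.
\end{remark}

\section{Asymptotic behavior}

In this section we study the convergence of $P_{s,t}\varphi$ to the
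mean value $M_t\varphi=\int_{\R^n}\varphi\dd\nu_t$. The first step is
the classical linearization of a hypercontractive inequality at the
constant functions.

\begin{proposition}\label{gap}
For $s\leq t$, the norm of $P_{s,t}(I-M_t)$ as an operator from
$L^2(\R^n,\nu_t)$ to $L^2(\R^n,\nu_s)$ is $\rho(s,t)$.
\end{proposition}

\begin{proof}
By \eqref{conj}, we have to show that $T_K$ has norm $\|K\|$ on the
functions with zero mean in $L^2(\R^n,\gamma)$. If $v$ is real and
bounded and has zero mean, Taylor's formula gives
$$
\|1+\varepsilon v\|_p=1+\frac{p-1}{2}\,\varepsilon^2\|v\|_2^2
+O(\varepsilon^3),\quad\varepsilon\to0 .
$$
The same expansion holds for $T_Kv$. Take $p=1+\|K\|^{-2}$. Proposition
\ref{nelson} yields
$\|1+\varepsilon T_Kv\|_p\leq\|1+\varepsilon v\|_2$, and comparing the
terms of order $\varepsilon^2$ we get $\|T_Kv\|_2\leq\|K\|\,\|v\|_2$.
This extends to every $v$ with zero mean, by density and by separating
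real and imaginary parts. Equality is attained by a linear function,
because $T_K\langle\xi,\cdot\rangle=\langle K^*\xi,\cdot\rangle$ and
$\|\langle\xi,\cdot\rangle\|_2=|\xi|$.
\end{proof}

So the rate of convergence depends only on the matrices in \eqref{rho}.

\begin{theorem}\label{decay}
For $\omega\in\R$ and $N>0$ consider the estimate
\begin{equation}\label{asy}
\|P_{s,t}(\varphi-M_t\varphi)\|_{L^2(\R^n,\nu_s)}\leq
Ne^{\omega(t-s)}\|\varphi\|_{L^2(\R^n,\nu_t)},
\quad s\leq t,\ \varphi\in L^2(\R^n,\nu_t).
\end{equation}
\begin{itemize}
\item[(i)] It holds with $\omega=c_0$ and $N=1$.
\item[(ii)] It holds for some $N$ if and only if
$\sup_{s\leq t}e^{-\omega(t-s)}\|U(t,s)\|<\infty$. In particular, this
is the case for $\omega>\omega_0(U)$, and it is not for
$\omega<\omega_0(U)$.
\item[(iii)] If $A$ is $T$-periodic, it holds with $\omega=\omega_0(U)$
and some $N$ if and only if the eigenvalues of $U(T,0)$ of maximal
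modulus are all semisimple.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{gap}, estimate \eqref{asy} means that
$\rho(s,t)\leq Ne^{\omega(t-s)}$ for all $s\leq t$.

(i) This follows from Lemma \ref{gronwall} and Remark \ref{constant}.

(ii) Let $a=\sup_t\|A(t)\|$, which is positive since $\omega_0(U)<0$.
Gronwall's lemma gives $\|U(\sigma,r)\|\leq e^{a|r-\sigma|}$ for all
$\sigma,r\in\R$. Hence $|U^*(r,\sigma)\xi|\geq e^{-a(r-\sigma)}|\xi|$
for $\sigma\leq r$, and
$$
\langle Q_r\xi,\xi\rangle\geq\mu_0^2|\xi|^2
\int_{-\infty}^re^{-2a(r-\sigma)}\dd\sigma=\frac{\mu_0^2}{2a}|\xi|^2 .
$$
Together with \eqref{upper}, this shows that $Q_r$ and $Q_r^{-1}$ are
bounded uniformly in $r$. By \eqref{rho}, the quotient
$\rho(s,t)/\|U(t,s)\|$ stays between two positive constants, and (ii)
follows.

(iii) Let $k$ and $m$ be the integer parts of $t/T$ and $s/T$. Then
$$
U(t,s)=U(t,kT)\,U(T,0)^{k-m}\,U(mT,s),\qquad|(k-m)T-(t-s)|<T .
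$$
The two outer factors and their inverses have norm at most $e^{aT}$. So
the condition in (ii) is equivalent to the boundedness of the sequence
$e^{-\omega Tj}\|U(T,0)^j\|$, $j\geq0$. It follows that the spectral
radius of $U(T,0)$ is $e^{\omega_0(U)T}$. For $\omega=\omega_0(U)$, the
Jordan form shows that the sequence is bounded exactly when the
eigenvalues of maximal modulus are semisimple.
\end{proof}

\end{document}
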